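\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Al}{\mathsf A}
\newcommand{\Dl}{\mathsf D}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\trace}{trace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{An Elementary Approach\\ to Ryshkov's Question on Lattice Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By classical results, $\Al_d^*$ gives the thinnest lattice sphere covering for $d\le 5$. Sch\"urmann and Vallentin answered a question of Ryshkov by proving, with a computer, that this fails for $d=6$. We give a proof by hand. It consists of rounding coordinates, averaging two estimates, and evaluating a function of two variables at six points. Neither a Delone subdivision nor a Dirichlet-Voronoi polytope has to be determined.

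The resulting estimate is sharp. Together with a single simplex it also yields the exact constants and the local optimality of two of their six-dimensional lattices.
\end{abstract}

\section{Overview}

The lattice covering problem asks for the thinnest covering of Euclidean $d$-space by equal balls whose centers form a lattice. Sch\"urmann and Vallentin \cite[Th.~11.3]{sv} proved that $d=6$ is the first dimension in which the lattice $\Al_d^*$ does not solve it. The dimensions $d\le5$ had been settled earlier, so the task is to exhibit a six-dimensional lattice which beats $\Al_6^*$. The hard part is to verify that balls of the proposed radius really cover space.

The purpose of this note is to make that verification short and elementary. We take the lattice $\Dl_6^+$, shrink its last coordinate by the factor $1/\sqrt2$, and show directly that every point of $\R^6$ has squared distance at most $45/64$ from the resulting lattice.

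Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:history} we discuss earlier work and state the classical facts about $\Al_d^*$ on which we rely.

Section~\ref{sec:bound} contains the new argument. We leave the shrinking factor variable there, since this costs almost nothing. In Section~\ref{sec:answer} we deduce the theorem.

Section~\ref{sec:local} is a supplement on local optimality and is not needed for the theorem.

\section{Basic Concepts and Notations}
\label{sec:notation}

Our general reference is \cite{cs}. The \textit{covering radius} $R(L)$ of a lattice $L\subseteq\R^d$ of full rank is the largest distance of a point of $\R^d$ from $L$. The \textit{covering density} is $\Theta(L)=\kappa_d R(L)^d/\det L$, where $\kappa_d$ is the volume of the unit ball and $\det L$ is the volume of a fundamental domain.

In dimension~$6$ we keep the lattice fixed and vary the metric. Let
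\[
\Dl_6=\{\vec v\in\Z^6: v_1+\dots+v_6 \text{ is even}\},\qquad
\vec h=(\tfrac12,\dots,\tfrac12),\qquad
\Dl_6^+=\Dl_6\cup(\vec h+\Dl_6).
\]
Since $2\vec h\in\Dl_6$ and $\det \Dl_6=2$, the set $\Dl_6^+$ is a lattice of determinant~$1$. For a positive definite quadratic form (PQF) $Q[\vec x]=\sum q_{ij}x_ix_j$ on $\R^6$, the \textit{inhomogeneous minimum} with respect to $\Dl_6^+$ is
\[
\mu(Q)=\max_{\vec x\in\R^6}\ \min_{\vec v\in\Dl_6^+}Q[\vec x-\vec v].
\]
If $Q[\vec x]=\|T\vec x\|^2$, then the lattice $T\Dl_6^+$ has squared covering radius $\mu(Q)$ and covering density
\[
\Theta(Q)=\frac{\mu(Q)^3}{\sqrt{\det Q}}\cdot\kappa_6 .
\]
We study the PQFs
\[
Q_t[\vec x]=x_1^2+\dots+x_5^2+t\,x_6^2,\qquad \tfrac13<t<1,
\]
and write $w_1=\dots=w_5=1$, $w_6=t$ for their coefficients.

\section{Ryshkov's Question}
\label{sec:history}

The covering density of $\Al_d^*$ was found by Bleicher \cite{bleicher} and Gameckii \cite{gameckii}; see also \cite[Ch.~2]{cs}. For $d=6$ it is
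\begin{equation}
\label{eq:a6}
\Theta(\Al_6^*)=\left(\tfrac47\right)^3\sqrt7\cdot\kappa_6\approx2.5511 .
\end{equation}
Kershner \cite{kershner} ($d=2$), Bambah \cite{bambah} ($d=3$), Delone and Ryshkov \cite{dr} ($d=4$), and Ryshkov and Baranovskii \cite{rb} ($d=5$) obtained the following result, which is trivial for $d=1$.

\begin{theorem}
\label{th:classical}
If $d\le5$, then $\Theta(L)\ge\Theta(\Al_d^*)$ for every $d$-dimensional lattice $L$.
\end{theorem}

(One type of Delone triangulation was overlooked in \cite{rb}. This does not affect the result; see \cite{eg} and \cite[Sec.~11.1]{sv}.) Formula~\eqref{eq:a6} and Theorem~\ref{th:classical} are the only results our proof imports. They serve the same purpose in \cite{sv}, and we do not offer new proofs of them.

In 1967 Ryshkov \cite{ryshkov} showed that $\Al_d^*$ is not optimal for large $d$ and asked:

\begin{question}
What is the smallest $d$ for which some lattice covers more thinly than $\Al_d^*$?
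\end{question}

The answer goes back to Vallentin's thesis \cite{vallentin} and to \cite{sv}. Two PQFs $Q_6^{c1}$ and $Q_6^{c2}$, with densities of about $2.4648$ and $2.4661$, were found there by a search among Delone triangulations. The densities were certified by programs which compute the whole triangulation and the circumradii of its simplices. The same paper gives a PQF $Q_6^{pc}$ with a small packing-covering constant. Recently Garber \cite{garber} proved that $Q_6^{c1}$ is globally optimal, and Ahrend and Sch\"urmann \cite{as} proved the corresponding statement for $Q_6^{pc}$. Both proofs are computer-assisted.

The lattices we use are not new. Cohn, Kumar and Sch\"urmann \cite{cks} introduced the family of sets $\Dl_n^+$ with one rescaled coordinate, and \cite{as} identifies $Q_6^{pc}$ as a member. For $t\le 3/5$ the forms $Q_t$ are, in another basis, the pencil studied in \cite[Sec.~11.4]{sv} (see Section~\ref{ssec:view}). The work closest to ours is that of Ahrend and Dutour Sikiri\'c \cite{ad}. They describe the Dirichlet-Voronoi polytopes of a larger family by explicit inequalities, and obtain covering radii by enumerating the vertices with a computer. Our contribution is the argument of Sections~\ref{ssec:averaging} and~\ref{ssec:corners}, which makes such enumerations unnecessary.

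\section{An Upper Bound for the Inhomogeneous Minimum}
\label{sec:bound}

We fix a point $\vec x\in\R^6$ and estimate
\[
\delta=16\min_{\vec v\in\Dl_6^+}Q_t[\vec x-\vec v].
\]

\subsection{Rounding}

Each of the two cosets of $\Dl_6$ gives an estimate, by the rounding rule of Conway and Sloane \cite[Ch.~20]{cs}. Write the distance from $x_i$ to $\Z$ as $(1+y_i)/4$, so that $y_i\in[-1,1]$. The distance from $x_i$ to $\frac12+\Z$ is then $(1-y_i)/4$. Put
\[
p=\min_{1\le i\le6}w_i(1+y_i),\qquad q=\min_{1\le i\le6}w_i(1-y_i).
\]

\begin{proposition}
\label{prop:rounding}
We have $\delta\le A$ and $\delta\le B$, where
\[
A=\sum_{i=1}^6w_i(1+y_i)^2+8q,\qquad B=\sum_{i=1}^6w_i(1-y_i)^2+8p .
\]
\end{proposition}

\begin{proof}
Round every $x_i$ to a nearest integer. If the sum of these integers is odd, round one coordinate the other way. For the $i$-th coordinate this increases $16\,Q_t[\vec x-\vec v]$ by
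\[
w_i(3-y_i)^2-w_i(1+y_i)^2=8w_i(1-y_i),
\]
so the cheapest choice costs $8q$. Hence $\delta\le A$. Rounding to $\vec h+\Dl_6$ in the same way gives $\delta\le B$.
\end{proof}

From now on we use only these two inequalities. Replacing $\vec y$ by $-\vec y$ interchanges $p$ with $q$ and $A$ with $B$, and permuting $y_1,\dots,y_5$ changes nothing. So we may assume that $y_6\ge0$ and that $y_1,\dots,y_5$ are sorted. With $u=ty_6$, the definitions of $p$ and $q$ give
\begin{gather}
p-1\le y_1\le y_2\le y_3\le y_4\le y_5\le1-q, \label{eq:order}\\
0\le u\le t,\qquad 0\le p\le t+u,\qquad 0\le q\le t-u. \label{eq:range}
\end{gather}

\subsection{Averaging}
\label{ssec:averaging}

The main step is to eliminate $y_1,\dots,y_5$. We take a weighted mean of $A$ and $B$, and let one of the $y_i$ determine the weights.

\begin{proposition}
\label{prop:averaging}
Let $C=9+t+2p^2+2q^2+(1+\frac1t)u^2$ and $s=2-p-q$. Then
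\[
\delta\le C\qquad\text{and}\qquad \delta\le C-2s(p+u-1).
\]
\end{proposition}

\begin{proof}
For every $\theta\in[-1,1]$,
\[
\delta\le\frac{1-\theta}2A+\frac{1+\theta}2B
=5(1-\theta^2)+\sum_{i=1}^5(y_i-\theta)^2+t+\frac{u^2}t-2\theta u+4(1+\theta)p+4(1-\theta)q .
\]
Put $a=1+\theta-p$ and $b=1-\theta-q$. Substituting
\[
4(1+\theta)p=2(1+\theta)^2+2p^2-2a^2,\qquad 4(1-\theta)q=2(1-\theta)^2+2q^2-2b^2,
\]
we get
\begin{equation}
\label{eq:key}
\delta\le C-(\theta+u)^2+\sum_{i=1}^5(y_i-\theta)^2-2a^2-2b^2 .
\end{equation}
By \eqref{eq:order}, a term $(y_i-\theta)^2$ is at most $a^2$ if $y_i\le\theta$, and at most $b^2$ if $y_i\ge\theta$.

Choose $\theta=y_3$. Then the third term vanishes and the sum in \eqref{eq:key} is at most $2a^2+2b^2$. Hence $\delta\le C$.

Choose $\theta=y_4$. Then the sum is at most $3a^2+b^2$. Since $a+b=s$, we have $a^2-b^2=2sa-s^2$, and therefore
\[
\delta\le C-(\theta+u)^2+2s(1+\theta-p)-s^2=C-(\theta+u-s)^2-2s(p+u-1).\qedhere
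\]
\end{proof}

\subsection{Six Vertices}
\label{ssec:corners}

What remains is a problem in the plane.

\begin{proposition}
\label{prop:bound}
For $\frac13<t<1$ we have $16\,\mu(Q_t)\le13-14t+21t^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:range} we have $q^2\le(t-u)^2$ and $s\ge2-2t$. So Proposition~\ref{prop:averaging} gives $\delta\le9+t+H(p,u)$, where
\[
H(p,u)=2p^2+2(t-u)^2+\left(1+\tfrac1t\right)u^2-4(1-t)\max\{0,\,p+u-1\}.
\]
It suffices to show that $H$ is at most $K=4-15t+21t^2$ on the quadrilateral $0\le u\le t$, $0\le p\le t+u$.

The line $p+u=1$ separates the vertex $(2t,t)$ from the other three and cuts the quadrilateral into two convex polygons. On each of them $H$ is a sum of squares of affine functions plus an affine function, hence convex. So the maximum is attained at a vertex of one of the two polygons. Table~1 lists the six vertices, and all entries of its column $K-H$ are non-negative.
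\end{proof}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
$(p,u)$ & $H$ & $K-H$ & $H$ for $t=\frac12$\\
\hline
$(0,0)$ & $2t^2$ & $(4t-2)^2+t+3t^2$ & $1/2$\\
$(t,0)$ & $4t^2$ & $(4t-2)^2+t+t^2$ & $1$\\
$(0,t)$ & $t+t^2$ & $(4t-2)^2+4t^2$ & $3/4$\\
$(1-t,t)$ & $2-3t+3t^2$ & $2(3t-1)^2$ & $5/4$\\
$(\frac{1+t}2,\frac{1-t}2)$ & $(1+3t-9t^2+21t^3)/(4t)$ & $(3t-1)^2(7t-1)/(4t)$ & $23/16$\\
$(2t,t)$ & $4-15t+21t^2$ & $0$ & $7/4$\\
\hline
\end{tabular}
\par\smallskip
\textbf{\textsf{Table 1.}} The values of $H$ at the six vertices.
\end{center}

\section{The Answer}
\label{sec:answer}

We need only the case $t=\frac12$, that is, the last column of Table~1.

\begin{theorem} (\cite{sv}, Th.~11.3)
\label{th:main}
The least $d$ for which $\Al_d^*$ is not a thinnest lattice covering of $\R^d$ is $d=6$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:classical} no $d\le5$ has this property. Proposition~\ref{prop:bound} gives $\mu(Q_{1/2})\le\frac{45}{64}$, and $\det Q_{1/2}=\frac12$. Since $315^3=31\,255\,875<1.87\cdot256^3$, formula~\eqref{eq:a6} yields
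\[
\left(\frac{\Theta(Q_{1/2})}{\Theta(\Al_6^*)}\right)^2
\le\frac{2\,(45/64)^6}{7\,(4/7)^6}
=\frac27\left(\frac{315}{256}\right)^6
<\frac27\cdot1.87^2=\frac{6.9938}{7}<1.\qedhere
\]
\end{proof}

\section{Local Optima}
\label{sec:local}

We now show that the best choices of $t$ give two further results which were proved by computer in \cite{sv}. Let $\lambda(Q)$ be the minimum of $Q$ on $\Dl_6^+\setminus\{\vec0\}$, and let $\gamma(Q)=2\sqrt{\mu(Q)/\lambda(Q)}$ be the \textit{packing-covering constant}.

\subsection{A Deep Hole}

Let $\vec e_1,\dots,\vec e_6$ be the standard basis, and let $S$ be the simplex whose vertices $\vec v_0,\dots,\vec v_6$ are the affinely independent lattice points
\[
\vec0,\quad\vec e_1+\vec e_2,\quad\vec e_1+\vec e_3,\quad\vec e_1+\vec e_6,\quad\vec e_1-\vec e_6,\quad\vec h,\quad\vec h-\vec e_5-\vec e_6 .
\]

\begin{proposition}
\label{prop:hole}
Let $\frac13<t<\frac35$. Then $S$ is a Delone simplex of $Q_t$, meaning that all other lattice points lie strictly outside its circumsphere, and $16\,\mu(Q_t)=13-14t+21t^2$.
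\end{proposition}

\begin{proof}
We measure distances with $Q_t$ from the point
\[
\vec c=\left(\tfrac{1+t}2,\tfrac{1-t}2,\tfrac{1-t}2,\tfrac{3t-1}4,0,0\right).
\]
The closest point of $\Z^6$ is $\vec e_1\notin\Dl_6$. Changing its first, second, \dots, sixth coordinate increases the squared distance by at least $t$, $t$, $t$, $\frac32(1-t)$, $1$, $t$, respectively. The smallest increase is $t$, and it is attained exactly at $\vec v_0,\dots,\vec v_4$. So these are the closest points of $\Dl_6$.

The closest points of $\vec h+\Z^6$ are $(\frac12,\frac12,\frac12,\frac12,\pm\frac12,\pm\frac12)$. Among them, exactly $\vec v_5$ and $\vec v_6$ lie in $\vec h+\Dl_6$. Finally,
\[
16\,Q_t[\vec c]=4(1+t)^2+8(1-t)^2+(3t-1)^2
\quad\text{and}\quad
16\,Q_t[\vec c-\vec h]=12t^2+9(1-t)^2+4+4t
\]
both equal $13-14t+21t^2$. Thus $S$ is a Delone simplex with circumcenter $\vec c$, and the bound of Proposition~\ref{prop:bound} is attained.
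\end{proof}

\subsection{A Local Lower Bound}

The next argument is a weighted form of the method of moments of inertia of Delone and Ryshkov (see \cite[Sec.~10]{sv}). Averaging the moment of one simplex over a symmetry group is also how \cite[Sec.~6]{as} treats $Q_6^{pc}$.

\begin{proposition}
\label{prop:lower}
Let $\frac13<\tau<\frac35$, $f=(13-21\tau^2)/5$ and $g=42\tau-14$. Every PQF $Q$ sufficiently close to $Q_\tau$ satisfies
\begin{equation}
\label{eq:lower}
16\,\mu(Q)\ge f\,(q_{11}+\dots+q_{55})+g\,q_{66},
\end{equation}
with equality for $Q=Q_\tau$.
\end{proposition}

\begin{proof}
Write the circumcenter of $S$ with respect to $Q_\tau$ as $\vec c=\sum\alpha_j\vec v_j$ with $\sum\alpha_j=1$. The function $I(Q)=\sum\alpha_jQ[\vec v_j-\vec c]$ is linear in $Q$, and $I(Q_\tau)=\mu(Q_\tau)$. For $Q$ near $Q_\tau$ the simplex $S$ is still a Delone simplex, with some circumcenter $\vec c'$. Hence
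\[
\mu(Q)\ge\sum\alpha_jQ[\vec v_j-\vec c']=I(Q)+Q[\vec c-\vec c']\ge I(Q).
\]
The permutations of the first five coordinates and the sign changes of an even number of the six coordinates generate a finite group which preserves $\Dl_6^+$ and $Q_\tau$. Apply the inequality to all images of $Q$ under this group and average. The left side does not change. The average of the images is diagonal, with five entries $(q_{11}+\dots+q_{55})/5$ and last entry $q_{66}$. This gives \eqref{eq:lower}, with equality at $Q_\tau$, for some constants $f$ and $g$.

Taking $Q=Q_t$ shows that $5f+gt$ is the tangent to $13-14t+21t^2$ at $t=\tau$. This gives the stated values.
\end{proof}

\begin{theorem} (cf.\ \cite{sv}, Th.~11.7 and Th.~11.10)
\label{th:local}
\begin{enumerate}
\item For $\tau=(35+2\sqrt{1057})/231\approx0.4330$, the form $Q_\tau$ is a local minimum of $\Theta$ among all PQFs, and
\[
\Theta(Q_\tau)=\frac{(13-14\tau+21\tau^2)^3}{4096\sqrt\tau}\cdot\kappa_6\approx2.46612 .
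\]
\item For $\tau=(4\sqrt{798}-105)/21\approx0.3807$, the form $Q_\tau$ is a local minimum of $\gamma$ among all PQFs, and
\[
\gamma(Q_\tau)=2\sqrt{2\sqrt{798}-56}\approx1.41108 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case $231\tau^2-70\tau-13=0$, which says that $g=f/\tau$. By \eqref{eq:lower}, the inequality of arithmetic and geometric means, and Hadamard's inequality,
\[
16\,\mu(Q)\ge6f\,(q_{11}\cdots q_{66}/\tau)^{1/6}\ge6f\,(\det Q/\tau)^{1/6}
\]
near $Q_\tau$, with equality at $Q_\tau$. So $\Theta(Q)\ge\Theta(Q_\tau)$, and Proposition~\ref{prop:hole} gives the value.

In the second case $21\tau^2+210\tau-83=0$, which says that $f=g$. The mean of $Q$ over the $32$ vectors $(\pm\frac12,\dots,\pm\frac12)$ of $\Dl_6^+$ is $\frac14\trace Q$, so $\lambda(Q)\le\frac14\trace Q$. Equality holds for $Q_\tau$: its values are at least $(5+\tau)/4$ on $\vec h+\Dl_6$, and at least $\min\{1+\tau,4\tau\}>(5+\tau)/4$ on $\Dl_6\setminus\{\vec0\}$. Now \eqref{eq:lower} gives $\gamma(Q)^2\ge g=8\sqrt{798}-224$ near $Q_\tau$, with equality at $Q_\tau$.
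\end{proof}

\subsection{Identification of the Lattices}
\label{ssec:view}

In the basis
\[
2\vec e_6,\quad\vec h,\quad\vec e_1+\vec e_6,\quad\vec e_2+\vec e_6,\quad\vec h-\vec e_5-\vec e_6,\quad\vec h-\vec e_4-\vec e_5
\]
of $\Dl_6^+$, the Gram matrices of the limiting forms $3Q_{1/3}$ and $5Q_{3/5}$ are the matrices $Q_{\mathsf E_6^*}$ and $R_1$ of \cite[Sec.~11.4]{sv}. Thus $Q_{\mathsf E_6^*}+xR_1$ corresponds to a multiple of $Q_t$ with $t=(1+3x)/(3+5x)$. Inserting $x=(\sqrt{1057}-1)/88$ and $x=(\sqrt{798}-18)/79$ shows that the two forms of Theorem~\ref{th:local} are, up to scaling, $Q_6^{c2}$ and $Q_6^{pc}$. The slightly thinner covering $Q_6^{c1}$ lies outside this family and is not treated here.

\end{document}
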